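\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kd}{K^{\mathrm{def}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\un}{\mathfrak{u}(n)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
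\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Morse theory and the Atiyah--Segal theorem]{Finite-dimensional Morse theory and the\\ Atiyah--Segal theorem for surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ramras proved that the deformation $K$--theory of the fundamental group of a closed aspherical surface agrees, in positive degrees, with the topological $K$--theory of the surface. His argument rests on the Yang--Mills flow. We give a short proof that uses no gauge theory. It applies ordinary Morse theory to a sum of traces on a finite product of unitary groups, and it obtains the necessary bound on Morse indices from the argument of a block triangular determinant. The proof covers orientable and non-orientable surfaces, and includes naturality and the statements in degree zero.
\end{abstract}

\maketitle

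\section{Introduction}

This paper concerns the spaces $\Hom(\Gamma,U(n))$ for a surface group $\Gamma$ and large $n$. Carlsson's deformation $K$--theory $\Kd(\Gamma)$ \cite{Carlsson} assembles these spaces into a homotopical version of the representation ring. A family of representations determines a family of vector bundles over $B\Gamma$, so one may compare $\Kd_*(\Gamma)$ with $K^{-*}(B\Gamma)$, much as Atiyah and Segal \cite{AS} compared representations with $K$--theory for compact Lie groups. Our purpose is to give an elementary proof of the following result of Ramras \cite[Theorem 5.1]{R-surface}. Surfaces are closed and connected unless we say otherwise.

\medskip
\noindent{\bf Theorem \ref{main}} (Ramras)\quad
{\sl For every aspherical surface $M$ there are natural isomorphisms
$$\Kd_*(\pi_1M)\cong K^{-*}(M)\qquad(*>0).$$
If $M$ is non-orientable the same holds for $*=0$, and if $M$ is orientable then $\Kd_0(\pi_1M)\cong\Z$.}
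\medskip

The proof in \cite{R-surface} shows that spaces of flat connections are highly connected. It uses Sobolev gauge groups, Uhlenbeck compactness \cite{Uhl}, the Harder--Narasimhan stratification as studied by Atiyah and Bott \cite{AB}, the theorems of Daskalopoulos \cite{Dask} and R{\aa}de \cite{Rade} on the Yang--Mills flow, Smale's transversality theorem, and the non-orientable theory of Ho and Liu \cite{HL}. The isomorphism can also be deduced from the excision theorem of \cite{R-moduli}, but that theorem relies on the same connectivity estimate. The torus can be handled by Lawson's product formula \cite{Lawson}. We know of no earlier proof for all surfaces that avoids Yang--Mills theory. (The recent operator-algebraic theorems of Willett \cite{Willett} and Bunke \cite{Bunke} on quasi-representations compute a different invariant.)

None of these results is used here. Write $\Gamma=\pi_1M=\langle x_1,\dots,x_k\mid w\rangle$. The representation space is the fiber over $1$ of the word map $w\colon U(n)^k\to U(n)$, and the based mapping space $\Map_*(M,BU(n))$ is its homotopy fiber. To compare the two, we replace a path from $1$ to $w(x)$ by a factorization $w(x)=u_1\cdots u_N$ into matrices near $1$, and consider
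$$f=\sum_{j=1}^N(n-\re\tr u_j).$$
This is a polynomial function on a product of unitary groups, and its zero set is $\Hom(\Gamma,U(n))$. We show by linear algebra that every critical point that can obstruct the comparison has index at least $n$. The theorem then follows by group completion. Beyond standard homotopy theory, the proof needs only the McDuff--Segal group completion theorem, the triangulability of compact real algebraic sets, and the cell decomposition defined by a Morse function on a compact manifold.

Several ideas in the argument come from earlier work. The plan of proving a connectivity estimate and then stabilizing is Ramras's, and our comparison maps are versions of those in \cite{R-moduli,R-TAS}. Approximating by broken geodesics and bounding indices from below is Bott's method for the periodicity theorem \cite{Bott,Milnor}. Closest to our setting is the work of Bott, Tolman and Weitsman \cite{BTW}. They use the same finite-dimensional manifolds for quasi-Hamiltonian spaces, including those arising from orientable surfaces, with the energy in place of $f$. They prove that the energy is Morse in Kirwan's sense and deduce a surjectivity theorem in rational equivariant cohomology. The function $f$ is Wilson's lattice action \cite{Wilson}. What we add is the direct calculation of the index in Section~\ref{morse}, which requires no nondegeneracy of the critical sets. Remark~\ref{context} relates it to known index and signature formulas.

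Section~\ref{Kdef} recalls deformation $K$--theory and treats group completion. Section~\ref{paths} reduces the comparison in rank $n$ to a question about $f$, and Section~\ref{morse} answers that question. The pieces are combined in Section~\ref{proof}.

\section{Deformation $K$--theory}\label{Kdef}

We work with compactly generated spaces and simplicial classifying spaces \cite{Segal}. A map is \emph{$c$--connected} if it is onto on $\pi_0$ and, at every basepoint, is bijective on $\pi_d$ for $d<c$ and onto on $\pi_c$. For an inclusion $R\subset Y$ this means that every map $(D^d,S^{d-1})\to(Y,R)$ with $d\le c$ can be deformed into $R$ relative to $S^{d-1}$.

\subsection{The comparison map}\label{comparison}

Let $\Gamma$ be a finitely generated discrete group. Let $\cC_n$ be the topological groupoid with objects $\rho\in\Hom(\Gamma,U(n))$ and morphisms $(h,\rho)\colon\rho\to h\rho h^{-1}$, where $h\in U(n)$. Its classifying space is the homotopy orbit space
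$$\cR_n=EU(n)\times_{U(n)}\Hom(\Gamma,U(n)),$$
a bundle over $BU(n)$ with fiber $\Hom(\Gamma,U(n))$. Under block sum, $\cR=\coprod_{n\ge0}\cR_n$ is a topological monoid. It is homotopy commutative, since permutation matrices give a natural isomorphism $\rho\oplus\rho'\cong\rho'\oplus\rho$.

\begin{definition}[see {\cite[Section 2]{R-surface}}]
We set $\Kd(\Gamma)=\Omega B\cR$ and $\Kd_*(\Gamma)=\pi_*\Kd(\Gamma)$.
\end{definition}

Regard groups as categories with one object. The formula $((h,\rho),\gamma)\mapsto h\rho(\gamma)$ defines a continuous functor $\cC_n\times\Gamma\to U(n)$, and hence a map
$$\alpha_n\colon\cR_n\longrightarrow\Map(B\Gamma,BU(n)).$$
The target fibers over $BU(n)$ by evaluation at the basepoint, and $\alpha_n$ is a map over $BU(n)$. On fibers it is
$$\beta_n\colon\Hom(\Gamma,U(n))\longrightarrow\Map_*(B\Gamma,BU(n)),\qquad\rho\mapsto B\rho.$$

Let $\cB=\coprod_nBU(n)$. Recall that $\Omega B\cB\simeq\Z\times BU$, with $BU(n)$ mapping to $\{n\}\times BU$ in the standard way \cite{MS}. The functors above respect block sum, so each point of $B\Gamma$ gives a homomorphism $\cR\to\cB$. Together these define a based map $B\cR\to\Map(B\Gamma,B\cB)$. Looping it, we obtain
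$$\alpha\colon\Kd(\Gamma)\longrightarrow\cK:=\Map(B\Gamma,\Omega B\cB).$$
This map is natural in $\Gamma$, and $\pi_*\cK=K^{-*}(B\Gamma)$. For $n\in\Z$ let $\cK_n\subset\cK$ consist of the maps into the $n$th component of $\Omega B\cB$. The composite $\cR_n\to\Kd(\Gamma)\to\cK$ is $\alpha_n$ followed by the stabilization map $\Map(B\Gamma,BU(n))\to\cK_n$.

\subsection{Group completion}

The theorem of McDuff and Segal \cite[Proposition 1]{MS} says that for a homotopy commutative monoid such as $\cR$, the map $\cR\to\Omega B\cR$ induces an isomorphism of integral homology rings
\begin{equation}\label{gc}
H_*(\cR)[(\pi_0\cR)^{-1}]\cong H_*(\Omega B\cR).
\end{equation}

\begin{lemma}\label{completion}
Let $\cK'\subset\cK$ be the union of the components belonging to a subgroup of $\pi_0\cK$, and put $\cK'_n=\cK'\cap\cK_n$. Suppose that $\cR$ maps into $\cK'$ and that the connectivity of $\cR_n\to\cK'_n$ tends to infinity with $n$. Then $\alpha$ is a weak equivalence from $\Kd(\Gamma)$ to $\cK'$.
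\end{lemma}

\begin{proof}
The group $\Kd_0(\Gamma)$ is generated by $\pi_0\cR$, so $\alpha$ lands in $\cK'$. Let $e\in\pi_0\cR_1$ be the class of the trivial character, and consider the ring homomorphism $H_*(\cR)[e^{-1}]\to H_*(\cK')$. Its summand of rank $j$ is the colimit over $n$ of the maps
$$H_*(\cR_n)\longrightarrow H_*(\cK'_n)\cong H_*(\cK'_j),$$
where the isomorphism is multiplication by $e^{j-n}$. By hypothesis this colimit is an isomorphism. Thus $H_*(\cR)[e^{-1}]\cong H_*(\cK')$, and in particular every element of $\pi_0\cR$ is already invertible in $H_*(\cR)[e^{-1}]$. By \eqref{gc}, the loop map $\alpha\colon\Kd(\Gamma)\to\cK'$ is a homology isomorphism. The components of a loop space are simple spaces, so $\alpha$ is a weak equivalence by Whitehead's theorem \cite[Proposition 4.74]{Hatcher}.
\end{proof}

\section{Representations and broken paths}\label{paths}

Now let $M$ be an aspherical surface. It is the $2$--complex of a presentation $\Gamma=\langle x_1,\dots,x_k\mid w\rangle$ with $k\ge2$, where
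$$w=[x_1,x_2]\cdots[x_{k-1},x_k]\qquad\text{or}\qquad w=x_1^2\cdots x_k^2$$
according as $M$ is orientable (of genus $g=k/2$) or not. Here $[a,b]=aba^{-1}b^{-1}$. Fix $n\ge1$ and put $G=U(n)$. We regard $w$ as a map $G^k\to G$ and write $R=w^{-1}(1)=\Hom(\Gamma,G)$. The symbols $\Map'$ and $\Map'_*$ will denote the spaces of \emph{null-homotopic} maps when $M$ is orientable, and of \emph{all} maps when $M$ is non-orientable.

We will construct finite-dimensional manifolds $Y_1,Y_2,\dots$, each containing $R$, with the following property.

\medskip
\noindent{\bf Proposition \ref{reduction}}\quad
{\sl If $R\subset Y_N$ is $c$--connected for every $N$, then $\beta_n\colon R\to\Map'_*(B\Gamma,BG)$ is $c$--connected.}

\subsection{The homotopy fiber of the relator}

The space $\hofib(w)$ consists of the pairs $(x,\gamma)$ with $x\in G^k$ and $\gamma$ a path in $G$ from $1$ to $w(x)$. We identify $R$ with the set of pairs in which $\gamma$ is constant.

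In the non-orientable case, put $\cF=\hofib(w)$. In the orientable case $\det w(x)=1$, so $\det\gamma$ is a loop in $U(1)$, and we let $\cF$ be the subspace on which this loop has degree zero. Since $G^k$ is connected and $\det$ is an isomorphism on $\pi_1$, this subspace is a single path component of $\hofib(w)$. In both cases $R\subset\cF$.

\begin{lemma}\label{fiber}
The map $\beta_n$ lands in $\Map'_*(B\Gamma,BG)$. As a map to this space, it is $c$--connected if and only if $R\subset\cF$ is.
\end{lemma}

\begin{proof}
Let $F$ be the free group on $x_1,\dots,x_k$, and let $C$ be the reduced mapping cone of the map $B\Z\to BF$ induced by $1\mapsto w$. Then $C\simeq M$. The composite $B\Z\to BF\to B\Gamma$ is constant, so $BF\to B\Gamma$ extends to a map $C\to B\Gamma$ that is constant on the cone. This map is an isomorphism on $\pi_1$, and hence a homotopy equivalence because $M$ is aspherical.

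The construction $\rho\mapsto B\rho$ gives a strictly commutative square
$$\begin{CD}
G^k @>{w}>> G\\
@VVV @VVV\\
\Map_*(BF,BG) @>>> \Map_*(B\Z,BG).
\end{CD}$$
The vertical maps are weak equivalences, since $BF$ and $B\Z$ are equivalent to wedges of circles and $G\to\Omega BG$ is a weak equivalence. The homotopy fiber of the bottom map is $\Map_*(C,BG)$. We therefore have weak equivalences
$$\hofib(w)\longrightarrow\Map_*(C,BG)\longleftarrow\Map_*(B\Gamma,BG),$$
which carry the inclusion of $R$ and the map $\beta_n$ to the same map $R\to\Map_*(C,BG)$. In the orientable case $\cF$ is the component containing the trivial representation, so it corresponds to the component of the constant map.
\end{proof}

\subsection{Finite-dimensional approximation}

For $N\ge1$ define
$$X_N=\{(x,u_1,\dots,u_N)\in G^k\times G^N:u_1\cdots u_N=w(x)\},\qquad f=\sum_{j=1}^N(n-\re\tr u_j).$$
Solving for $u_1$ identifies $X_N$ with the compact manifold $G^{k+N-1}$. The function $f$ is the sum of $1-\cos\lambda$ over all eigenvalues $e^{i\lambda}$ of all the $u_j$. Hence $f\ge0$ and $f^{-1}(0)=R$. Where $f<1$, every eigenvalue of every $u_j$ has positive real part. Using the principal logarithm, we may thus define $\iota\colon\{f<1\}\to\hofib(w)$ by sending $(x,u_1,\dots,u_N)$ to $(x,\gamma)$, where
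$$\gamma\Big(\frac{j-1+t}{N}\Big)=u_1\cdots u_{j-1}\exp(t\log u_j)\qquad(0\le t\le1).$$
Let $Y_N=\iota^{-1}(\cF)$. This set is open and closed in $\{f<1\}$. So $Y_N$ is a manifold containing $R$, and $f\colon Y_N\to[0,1)$ is proper.

\begin{proposition}\label{reduction}
If $R\subset Y_N$ is $c$--connected for every $N$, then $\beta_n\colon R\to\Map'_*(B\Gamma,BG)$ is $c$--connected.
\end{proposition}

\begin{proof}
By Lemma~\ref{fiber}, it is enough to deform a given map $(D^d,S^{d-1})\to(\cF,R)$, relative to $S^{d-1}$, until it factors through some $\iota\colon(Y_N,R)\to(\cF,R)$.

By uniform continuity there is an $N_0$ such that, for every path $\gamma$ in the family, $\gamma(s)^{-1}\gamma(t)$ does not have the eigenvalue $-1$ when $|s-t|\le1/N_0$. Divide $[0,1]$ into $N_0$ equal intervals. On such an interval $[s,s']$, write $\gamma(t)=\gamma(s)\exp\xi(t)$ using the principal logarithm, and deform $\xi$ linearly to the affine function with the same endpoint values. This homotopy does not move constant paths.

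Now divide each interval into $l$ equal parts. The straightened paths lie in $\cF$ and are given by the formula above with $N=N_0l$, where the $u_j$ depend continuously on the point of $D^d$ and have eigenvalues $e^{i\lambda}$ with $|\lambda|\le\pi/l$. Therefore $f\le N_0l\cdot n\cdot\frac12(\pi/l)^2$, which is less than $1$ for large $l$.
\end{proof}

\section{Morse theory for the Wilson action}\label{morse}

Put $c(n)=2g(n-1)+1$ if $M$ is orientable, and $c(n)=(k-1)(n-1)$ if it is not. In either case $c(n)\ge n-1$. This section proves the following estimate, which was obtained from Yang--Mills theory in \cite[Section 3]{R-moduli}.

\medskip
\noindent{\bf Proposition \ref{connectivity}}\quad
{\sl The map $\beta_n\colon\Hom(\Gamma,U(n))\to\Map'_*(B\Gamma,BU(n))$ is $c(n)$--connected.}
\medskip

The \emph{index} of a real quadratic form is the largest dimension of a subspace on which it is negative definite. The index of a critical point, degenerate or not, is the index of its Hessian.

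\subsection{Critical points}\label{critical}

Fix a critical point $(x,u_1,\dots,u_N)$ of $f$ in $Y_N\setminus R$. We will use twice the following consequence of the injectivity of the sine on $(-\pi/2,\pi/2)$:
\begin{equation}\label{sine}
\text{a unitary matrix $u$ with spectrum in $\{\re z>0\}$ is determined by $u-u^{-1}$.}
\end{equation}
For $\xi\in\un$ and $u\in G$ we have $\re\tr(\xi u)=\frac12\tr\big(\xi(u-u^{-1})\big)$. Differentiating $f$ along the curves $(u_je^{t\xi},e^{-t\xi}u_{j+1})$ therefore gives $u_j-u_j^{-1}=u_{j+1}-u_{j+1}^{-1}$. By \eqref{sine}, all the $u_j$ equal a single matrix $u\ne1$, and $w(x)=u^N$.

Let $r=k+N-1$. Given $r$ elements $\xi_1,\dots,\xi_k,\xi'_2,\dots,\xi'_N$ of $\un$, consider the curve
\begin{equation}\label{curve}
\begin{gathered}
x_l(t)=e^{t\xi_l}x_l,\qquad u_j(t)=e^{t\xi'_j}ue^{-t\xi'_j}\quad(2\le j\le N),\\
u_1(t)=w(x(t))\,u_N(t)^{-1}\cdots u_2(t)^{-1}.
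\end{gathered}
\end{equation}
Along it, $f$ equals a constant minus $\re\tr u_1(t)$. Moving all exponentials to the left by the rule $he^{\xi}=e^{\Ad(h)\xi}h$, we get
\begin{equation}\label{steps}
u_1(t)=e^{t\eta_1}e^{t\eta_2}\cdots e^{t\eta_{2r}}u.
\end{equation}
The sequence $(\eta_j)$ is made of consecutive blocks, one for each commutator, square or factor $u_j^{-1}$ in the expression for $u_1$. If $h$ denotes the product of the preceding factors at $t=0$, the blocks are as follows.
\begin{enumerate}
\item[(a)] A commutator $[a,b]=[x_l,x_{l+1}]$ contributes $(p,\,q,\,-Ap,\,-A'q)$. Here $p=\Ad(h)\xi_l$ and $q=\Ad(ha)\xi_{l+1}$, while $A=\Ad(h_1bh_1^{-1})$ and $A'=\Ad(h_1a^{-1}h_1^{-1})$ with $h_1=hab$.
\item[(b)] A square $x_l^2$ contributes $(p,\,Tp)$, where $p=\Ad(h)\xi_l$ and $T=\Ad(hx_lh^{-1})$.
\item[(c)] A factor $u_j^{-1}$ contributes $(p,\,Tp)$, where $p=\Ad(h)\xi'_j$ and $T=-\Ad(u^{-1})$. (In this case $h$ is a power of $u$.)
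\end{enumerate}
The $r$ elements called $p$ or $q$ can be prescribed independently, and we use them as parameters. We write $\zeta=\sum_j\eta_j=\dot u_1(0)u^{-1}$.

\begin{lemma}\label{commute}
If $M$ is orientable then $x_lux_l^{-1}=u$ for all $l$. If $M$ is non-orientable then $x_lux_l^{-1}=u^{-1}$ for all $l$.
\end{lemma}

\begin{proof}
At a critical point $\tr\big(\zeta(u-u^{-1})\big)=0$ for all values of the parameters. So $u-u^{-1}$ is orthogonal to the images of all the operators $1-A$, $1-A'$ and $1+T$. Since $A$, $A'$ and $T$ are isometries of $\un$, it is fixed by $A$ and $A'$ and negated by $T$. We apply \eqref{sine} to the blocks from left to right, assuming inductively that $h$ commutes with $u$.

In case (a), $h_1ah_1^{-1}$ and $h_1bh_1^{-1}$ commute with $u$. So does their product $h_1h^{-1}$, and hence so do $h_1$, $a$ and $b$. In case (b), $hx_lh^{-1}$ conjugates $u$ to $u^{-1}$. Hence so does $x_l$, and $x_l^2$ commutes with $u$.
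\end{proof}

Both $f$ and $Y_N$ are invariant under simultaneous conjugation, so we may assume that $u=\diag(e^{i\lambda_1},\dots,e^{i\lambda_n})$ with $|\lambda_\mu|<\pi/2$. Put
$$\Phi=\{(\mu,\nu):\lambda_\mu>\lambda_\nu\},\qquad m=|\Phi|,\qquad\theta_{\mu\nu}=\lambda_\mu-\lambda_\nu,\qquad\Theta=\sum_\Phi\theta_{\mu\nu}.$$

\begin{lemma}\label{count}
We have $m\ge n-1$. Moreover $N\Theta\ge2\pi n$ if $M$ is orientable, and $N\Theta\ge\pi n$ otherwise.
\end{lemma}

\begin{proof}
First, $\sum\lambda_\mu=0$. In the orientable case this is the degree condition defining $Y_N$. In the non-orientable case it holds because $u$ is conjugate to $u^{-1}$. As $u\ne1$, the set $P=\{\mu:\lambda_\mu>0\}$ is non-empty and proper, so $m\ge|P|(n-|P|)\ge n-1$. With $\Lambda=\sum_{\mu\in P}\lambda_\mu>0$,
$$\Theta\ge\sum_{\mu\in P,\ \nu\notin P}(\lambda_\mu-\lambda_\nu)=(n-|P|)\Lambda+|P|\Lambda=n\Lambda.$$

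Let $E_+$ and $E_-$ be the sums of the eigenspaces of $u$ with $\lambda_\mu>0$ and $\lambda_\mu<0$ respectively. Since $w(x)=u^N$, we have $\det(w(x)|E_\pm)=e^{\pm iN\Lambda}$. In the orientable case each $x_l$ preserves $E_+$, so $\det(w(x)|E_+)=1$ and $N\Lambda\ge2\pi$. In the non-orientable case each $x_l$ interchanges $E_+$ and $E_-$, so $x_l^2$ has the same determinant on both. Then $e^{iN\Lambda}=e^{-iN\Lambda}$, and $N\Lambda\ge\pi$.
\end{proof}

\subsection{The Hessian}

Let $W\subset\un$ consist of the matrices $\xi$ with $\xi_{\mu\nu}=0$ whenever $\lambda_\mu=\lambda_\nu$. The entries $\xi_{\mu\nu}$ with $(\mu,\nu)\in\Phi$ identify $W$ with $\mathbb{C}^m$. For $(\mu,\nu)\in\Phi$ put
$$\sigma_{\mu\nu}=\sin\lambda_\mu-\sin\lambda_\nu>0,\qquad\kappa_{\mu\nu}=\cos\lambda_\mu+\cos\lambda_\nu,$$
and give $W$ the Hermitian inner product
$$\ip{\xi}{\eta}=\sum_\Phi\sigma_{\mu\nu}\,\overline{\xi_{\mu\nu}}\,\eta_{\mu\nu}.$$

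The operator $\Ad(u)$ multiplies $\xi_{\mu\nu}$ by $e^{i\theta_{\mu\nu}}\ne1$. More generally, cut $\xi$ into submatrices $\xi[\lambda,\lambda']$ according to the eigenspaces of $u$. If $h\in G$ commutes with $u$, then $\Ad(h)$ multiplies each submatrix on the left and right by unitary matrices, so it is a unitary operator on $W$. If $huh^{-1}=u^{-1}$, then $\Ad(h)$ also moves the submatrix in position $(\lambda,\lambda')$ to position $(-\lambda,-\lambda')$. Now $\xi[-\lambda',-\lambda]=-\xi[-\lambda,-\lambda']^*$, and the positions $(\lambda,\lambda')$ and $(-\lambda',-\lambda)$ have the same weight $\sigma$. So in this case $\Ad(h)$ is a conjugate-linear isometry of $W$.

By Lemma~\ref{commute}, the operators $A$ and $A'$ are thus unitary on $W$, and the operators $T$ in (b) are conjugate-linear isometries. Also, the parameters $p,q$ all lie in $W$ if and only if the $\xi_l$ and $\xi'_j$ do. We restrict to such parameters from now on, and denote the space of them by $V=W^r$.

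For $v\in V$, let $Q(v)$ be the coefficient of $t^2$ in $f$ along the curve \eqref{curve}. Then $Q$ is half the pullback of the Hessian under a linear map from $V$ to the tangent space, so the critical point has index at least $\ind Q$. By \eqref{steps},
$$Q=-\re\tr\Big(\Big(\tfrac12\sum_j\eta_j^2+\sum_{j<l}\eta_j\eta_l\Big)u\Big).$$
We will find $\ind Q$ by comparing $Q$ with the complex-valued quadratic form
$$S=\tfrac12\sum_j\ip{\eta_j}{\eta_j}+\sum_{j<l}\ip{\eta_j}{\eta_l}$$
on the real vector space $V$. Note that $\re S=\frac12\ip{\zeta}{\zeta}\ge0$.

\begin{lemma}\label{split}
Let $Z$ be the kernel of the real-linear map $\zeta\colon V\to W$. There is a linear isomorphism $V\cong Z\oplus W$, $v\mapsto(v_0,\zeta)$, under which $Q(v)=Q(v_0)$ and
\begin{equation}\label{SQ}
S(v)=iQ(v_0)+\tfrac12\sum_\Phi(\sigma_{\mu\nu}-i\kappa_{\mu\nu})\,|\zeta_{\mu\nu}|^2.
\end{equation}
\end{lemma}

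\begin{proof}
For $\xi,\eta\in W$ we have
$$-\re\tr(\xi\eta u)=\re\sum_\Phi\big(e^{i\lambda_\mu}\xi_{\mu\nu}\overline{\eta_{\mu\nu}}+e^{i\lambda_\nu}\overline{\xi_{\mu\nu}}\eta_{\mu\nu}\big)=\re\sum_\Phi(\kappa_{\mu\nu}-i\sigma_{\mu\nu})\,\overline{\xi_{\mu\nu}}\,\eta_{\mu\nu}.$$
Summing over the terms of $Q$ gives $Q=\frac12\sum_\Phi\kappa_{\mu\nu}|\zeta_{\mu\nu}|^2+\im S$. Together with the formula for $\re S$, this is \eqref{SQ} with $Q(v)$ in place of $Q(v_0)$.

For $\xi\in W$, conjugating our critical point by $e^{t\xi}$ produces a curve of critical points, so the velocity of this curve lies in the null space of the Hessian. The curve \eqref{curve} with $\xi_l=\xi-\Ad(x_l)\xi$ and $\xi'_j=\xi$ has the same velocity. This gives a linear map $\delta$ from $W$ to the null space of $Q$, with $\zeta(\delta\xi)=(1-\Ad(u))\xi$. As $1-\Ad(u)$ is invertible on $W$, we have $V=Z\oplus\delta W$. Take $v_0$ to be the component of $v$ in $Z$.
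\end{proof}

\subsection{The index}

Call a complex-valued quadratic form on a real vector space \emph{admissible} if its real part is non-negative and its symmetric matrix, in a real basis, is invertible. The Hermitian part of this matrix is its real part, so the eigenvalues are non-zero and lie in the closed right half-plane. The \emph{phase} $\ph$ of the form is the sum of their arguments, taken in $[-\pi/2,\pi/2]$ and counted with multiplicity. This is the branch of $\arg\det$ familiar from Gaussian integrals \cite[Section 3.4]{Hormander}. We need three facts about it.

\begin{enumerate}
\item[(P1)] \emph{The phase is constant along any path of admissible matrices on which $\det/|\det|$ is constant.} Indeed, the phase is continuous and $e^{i\ph}=\det/|\det|$.
\item[(P2)] \emph{The phase does not depend on the basis.} Negating a basis vector does not change the eigenvalues, and up to this operation any two bases are joined by a path. Along the path the determinant changes by positive factors, so (P1) applies.
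\item[(P3)] \emph{If $L$ is a complex matrix, the form $\bar v^{\mathsf T}Lv$ has the eigenvalues of $L$, each repeated twice, in the coordinates $(\re v,\im v)$.} Its matrix is $\left(\begin{smallmatrix}L_+&iL_-\\-iL_-&L_+\end{smallmatrix}\right)$ with $L_\pm=\frac12(L\pm L^{\mathsf T})$, and this is similar to $(L_++L_-)\oplus(L_+-L_-)=L\oplus L^{\mathsf T}$.
\end{enumerate}

The next lemma says that the commutators and squares contribute nothing to the phase of $S$.

\begin{lemma}\label{phase}
The form $S$ is admissible, and $\ph S=(N-1)(m\pi-\Theta)$.
\end{lemma}

\begin{proof}
Fix an orthonormal basis of $W$. We will deform $S$, keeping its real part non-negative and its determinant constant, to a form $\ip{v}{Lv}$ with $L$ complex-linear and block triangular. The diagonal blocks of $L$ will be $N-1$ copies of $1-\Ad(u^{-1})$, together with copies of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ or of the identity. This suffices. The eigenvalues of $1-\Ad(u^{-1})$ are the non-zero numbers $1-e^{-i\theta_{\mu\nu}}$, with arguments $(\pi-\theta_{\mu\nu})/2$. The other blocks are invertible, and the arguments of their eigenvalues sum to zero. So the lemma will follow from (P1) and (P3).

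\smallskip
\noindent{\bf I. The orientable case.}
Here each $\eta_j$ is complex-linear in $v$. Thus $S=\ip{v}{Lv}$, and $L$ is block upper triangular because $S$ involves $\ip{\eta_j}{\eta_l}$ only for $j\le l$. A block of type (c) gives the diagonal block $1+T=1-\Ad(u^{-1})$. Expanding $S$ on a block $(p,q,-Ap,-A'q)$ gives the diagonal block
$$\begin{pmatrix}1-A&1-A'+A^{-1}A'\\-A&1-A'\end{pmatrix}.$$
Adding $A^{-1}-1$ times the second row to the first turns this into $\left(\begin{smallmatrix}0&A^{-1}\\-A&1-A'\end{smallmatrix}\right)$, which has determinant $1$. This calculation and the identity $\re S=\frac12\ip{\zeta}{\zeta}$ hold for arbitrary unitary operators $A,A'$ on $W$. So we may move each $A$ and $A'$ to the identity through unitary operators, and the block becomes $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

\smallskip
\noindent{\bf II. The non-orientable case.}
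Now the blocks are $(p_j,T_jp_j)$ for $1\le j\le r$. Each $T_j$ is an isometry, and $T_1,\dots,T_k$ are conjugate-linear. Grouping terms gives
\begin{equation}\label{zs}
S=\sum_{j=1}^r\ip{z_j}{s_j},\qquad\text{where}\quad s_j=p_j+T_jp_j,\quad z_j=s_1+\dots+s_{j-1}+p_j.
\end{equation}
In \eqref{zs}, multiply $T_1,\dots,T_k$ by a scalar $\tau\in[0,1]$. The real part of the resulting form is
$$\tfrac12\Big\|\sum_js_j\Big\|^2+\tfrac12(1-\tau^2)\sum_{j\le k}\|p_j\|^2\ge0.$$
At $\tau=0$ the form is $\ip{v}{Lv}$, where $L$ is block triangular with diagonal blocks $1$ for $j\le k$ and $1-\Ad(u^{-1})$ for $j>k$.

It remains to see that the determinant does not depend on $\tau$. The coordinates of $\bar p_1,p_1,\dots,\bar p_r,p_r$ form a basis for the complex-valued real-linear functions on $V$. The coordinates of $\bar z_1,s_1,\dots,\bar z_r,s_r$ arise from them, in this order, by a block triangular substitution. Indeed, $\bar z_j$ is $\bar p_j$ plus earlier variables; for $j\le k$, $s_j$ is $p_j$ plus a linear function of $\bar p_j$; and for $j>k$, $s_j=(1-\Ad(u^{-1}))p_j$. The determinant of this substitution is independent of $\tau$. In the new variables the form is the fixed expression $\sum_j\bar z_j^{\mathsf T}s_j$, so its determinant is independent of $\tau$ as well.
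\end{proof}

\begin{proposition}\label{index}
We have $\ind Q=(k-2)m+N\Theta/\pi$. Consequently every critical point of $f$ in $Y_N\setminus R$ has index greater than $c(n)$.
\end{proposition}

\begin{proof}
Using (P2), we compute $\ph S$ again from \eqref{SQ}, in a basis of $Z$ that diagonalizes $Q$. Since $S$ is admissible, $Q$ is nondegenerate on $Z$, which has real dimension $2m(r-1)=2m(k+N-2)$. So the term $iQ$ contributes
$$\tfrac\pi2\big(2m(k+N-2)-2\ind Q\big).$$
The number
$$\sigma_{\mu\nu}-i\kappa_{\mu\nu}=-2i\cos\Big(\frac{\lambda_\mu+\lambda_\nu}{2}\Big)e^{i\theta_{\mu\nu}/2}$$
has argument $-(\pi-\theta_{\mu\nu})/2$, and $|\zeta_{\mu\nu}|^2$ is a sum of two real squares. So the remaining terms contribute $-(m\pi-\Theta)$. Comparing with Lemma~\ref{phase},
$$N(m\pi-\Theta)=\pi m(k+N-2)-\pi\ind Q,$$
which is the stated formula.

Since $k\ge2$, Lemma~\ref{count} now gives $\ind Q\ge(2g-2)(n-1)+2n$ in the orientable case, and $\ind Q\ge(k-2)(n-1)+n$ in the non-orientable case. Each of these bounds equals $c(n)+1$.
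\end{proof}

\begin{remark}\label{context}
For orientable $M$, the number $(k-2)m+N\Theta/\pi$ is the index found by Atiyah and Bott \cite{AB} for a Yang--Mills connection with slopes $N\lambda_\mu/2\pi$, and Lemma~\ref{count} plays the part of \cite[Lemma 4.5]{R-surface}. For non-orientable $M$ it is half the corresponding number for the double cover, as in \cite{HL}. The form $\im S$ is a cochain-level cup product of the kind studied by Goldman \cite{Goldman}. From that point of view, Proposition~\ref{index} is a relative of the signature formulas for flat unitary bundles over surfaces with boundary \cite{APS,KPW}. These comparisons are not needed in the proof.
\end{remark}

\subsection{Connectivity}

The last step is the standard argument of \cite[Section 22]{Milnor}. We include it because the minimum set $R$ need not be a manifold.

\begin{proposition}\label{connectivity}
The map $\beta_n\colon\Hom(\Gamma,U(n))\to\Map'_*(B\Gamma,BU(n))$ is $c(n)$--connected.
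\end{proposition}

\begin{proof}
By Proposition~\ref{reduction}, we must deform a map $\varphi\colon(D^d,S^{d-1})\to(Y_N,R)$ with $d\le c(n)$ into $R$, relative to $S^{d-1}$.

The compact real algebraic set $R$ is triangulable \cite{Hironaka}, and is therefore a retract of some neighborhood $O\subset Y_N$ \cite[Theorem A.7]{Hatcher}. After shrinking $O$, we can join each of its points to its image in $R$ by a short geodesic in $Y_N$. Thus $O$ deforms into $R$ inside $Y_N$, with $R$ held fixed. By properness and Sard's theorem there are regular values $0<\varepsilon<b<1$ of $f|Y_N$ such that $\{f\le\varepsilon\}\subset O$ and $f\circ\varphi<b$. Here and below, sublevel sets are taken in $Y_N$.

On the compact manifold $f^{-1}[\varepsilon,b]$, approximate $f$ in the $C^2$ topology by a Morse function that equals $f$ near the boundary. If the approximation is close enough, all its critical points have index greater than $c(n)$. Otherwise, passing to a limit, we would find a critical point of $f$ in $f^{-1}[\varepsilon,b]$ of index at most $c(n)$, contrary to Proposition~\ref{index}. So $\{f\le b\}$ is obtained from $\{f\le\varepsilon\}$, up to homotopy, by attaching cells of dimension greater than $d$ \cite[Section 3]{Milnor}. Hence $\varphi$ deforms, relative to $S^{d-1}$, first into $\{f\le\varepsilon\}$ and then into $R$.
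\end{proof}

\section{Proof of the main theorem}\label{proof}

We identify $K^{-*}(B\Gamma)$ with $K^{-*}(M)$ by means of the canonical homotopy equivalence $M\simeq B\Gamma$.

\begin{theorem}[Ramras]\label{main}
Let $M$ be a closed connected surface other than $S^2$ and $\mathbb{R}P^2$. Then
$$\alpha_*\colon\Kd_*(\pi_1M)\longrightarrow K^{-*}(M)$$
is an isomorphism for $*>0$. In degree $0$ it is an isomorphism if $M$ is non-orientable. If $M$ is orientable, it maps $\Kd_0(\pi_1M)$ isomorphically onto the copy of $\Z$ generated by the trivial line bundle.
\end{theorem}

Because $\alpha$ is natural in $\Gamma$, these isomorphisms commute with all based continuous maps of surfaces, and in particular with the action of mapping classes.

\begin{proof}
Since $BU(n)$ is simply connected, a based map into it is freely null-homotopic exactly when it is null-homotopic as a based map. So in both cases evaluation at the basepoint is a fibration $\Map'(B\Gamma,BU(n))\to BU(n)$ with fiber $\Map'_*(B\Gamma,BU(n))$. By Section~\ref{comparison} and Proposition~\ref{connectivity},
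$$\alpha_n\colon\cR_n\longrightarrow\Map'(B\Gamma,BU(n))$$
is a map of fibrations over the connected space $BU(n)$ that is $c(n)$--connected on fibers. It is therefore $c(n)$--connected.

If $M$ is non-orientable, let $\cK'=\cK$. If $M$ is orientable, let $\cK'$ be the union of the components of the constant maps, so that $\pi_0\cK'\cong\Z$ is generated by the trivial line bundle. The map $BU(n)\to BU$ is $(2n+1)$--connected, and $B\Gamma$ is equivalent to a $2$--complex. Hence $\Map'(B\Gamma,BU(n))\to\cK'_n$ is $(2n-1)$--connected.

It follows that the composite $\cR_n\to\cK'_n$ is at least $(n-1)$--connected. By Lemma~\ref{completion}, $\alpha\colon\Kd(\Gamma)\to\cK'$ is a weak equivalence. Taking homotopy groups gives all the assertions.
\end{proof}

For a surface, $K^0(M)\cong H^0(M;\Z)\oplus H^2(M;\Z)$ and $K^1(M)\cong H^1(M;\Z)$. Bott periodicity then yields the groups listed in \cite[Corollary 5.2]{R-surface}.

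\begin{corollary}
If $M$ is orientable of genus $g\ge1$, then $\Kd_*(\pi_1M)$ is $\Z$ in degree $0$, $\Z^{2g}$ in odd degrees, and $\Z^2$ in positive even degrees. If $M$ is a connected sum of $k\ge2$ projective planes, it is $\Z\oplus\Z/2$ in even degrees and $\Z^{k-1}$ in odd degrees.
\end{corollary}

\begin{remark}
For a compact surface with non-empty boundary, $\Gamma$ is free, and $\beta_n$ is a weak equivalence, as noted in the proof of Lemma~\ref{fiber}. The argument above, with $\cK'=\cK$, then shows that $\alpha_*$ is an isomorphism for all $*\ge0$.
\end{remark}

\end{document}
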